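\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title{Star Spectroscopy at Finite Level\\ in the Constant B field Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the level truncated Neumann matrix of Witten's cubic vertex, with zero modes and a constant B field. The quadratic forms of $1-M$ and $1+3M$ turn out to be inner products for Wilson polynomials. This gives the sliver determinants and the ratio $\cR_L$ of brane tensions in closed form at every level $L$, for every noncommutativity $\theta$ and lump parameter $b$. We prove that $\cR_L\to1$, which was known in level truncation only from numerical fits, and we sum all the logarithmic corrections: $\cR_L^2=1+c/\Lambda+O(1/(L\ln L))$, where $\Lambda=\ln(6\sqrt3\,e^\gamma L)$ and $c=\pi^2(b-8\ln2)/(\theta^2+4\pi^2)$. We also find the eigenvalues near $-1/3$. The zero modes and the B field change them by the shift $\Lambda\to\Lambda+c$.
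\end{abstract}

\section{Introduction}

In vacuum string field theory the matter part of a D-brane is a projector of Witten's star product \cite{Witten,RSZ1}. The sliver describes the space filling brane, and lumps with a width parameter $b>0$ describe the lower ones. A basic test of this picture is the ratio of their tensions. For a lump localized in a plane with a constant B field, the ratio divided by its expected value is \cite{BMS1,BMS2,CL}
\begin{equation}\label{R}
\cR=\frac{(\theta^2+12\beta^2)^2}{32\pi b^3\sqrt{1+\theta^2/4\pi^2}}\;
\frac{\det(1-\cM')^{3/4}\det(1+3\cM')^{1/4}}{\det(1-M)^{3/2}\det(1+3M)^{1/2}} .
\end{equation}
Here $\alpha'=1$, $\theta=4\pi^2B$, $\beta=V_{00}+b/2$ and $V_{00}=\ln(27/16)$. The Neumann matrix $M$ has no zero modes, while $\cM'$ includes them and carries two spacetime indices. At $\theta=0$ one has $\cR=R^2$, where $R$ is the codimension one ratio of \cite{RSZ1}.

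The spectra of the infinite matrices are known. That of $M$ was found in \cite{RSZ2}, and the zero modes were added in \cite{FHM1,Belov}. Chen and Lin \cite{CL} and Feng, He and Moeller \cite{FHM2} included the B field, and normalized eigenvectors were given in \cite{MST}. In each case the continuous spectrum ends at $-1/3$, so (\ref{R}) needs a regulator. Okuyama \cite{Oku2} obtained $R=1$ by shifting $M$ by a small positive function of $M$, and the same method gives $\cR=1$ \cite{BMS2,CL}. However, he also showed that a sharp cutoff on the spectrum gives a different answer.

On the other hand, the ratio was originally defined by level truncation, which keeps the modes $n\le L$. For this regulator the evidence is numerical: values up to $L$ of several thousand were extrapolated in \cite{RSZ1} with a cubic polynomial in $1/\ln L$. The closest analytic work is that of Hata, Moriyama and Teraguchi \cite{HMT}. They evaluated other twist anomalies at finite level, without zero mode oscillators, by keeping the most singular terms and assuming equally spaced eigenvalues. The finite part of the spectral density \cite{BK,FKM} gives traces of truncated operators, but not their determinants. To our knowledge, the convergence of the truncated ratio has not been proved, even at $\theta=0$.

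We solve the truncated problem. Let $\cR_L$ be (\ref{R}) with all mode numbers restricted to $n\le L$, and put
\begin{equation}\label{Lc}
\Lambda=\ln L+\gamma+\ln(6\sqrt3),\qquad c=\frac{\pi^2(b-8\ln2)}{\theta^2+4\pi^2},
\end{equation}
where $\gamma$ is Euler's constant. Our results are as follows.
\begin{enumerate}
\item The truncated determinants and $\cR_L$ are given exactly, for all $L$, $\theta$ and $b$, by (\ref{detm}), (\ref{detp}) and (\ref{exact}).
\item As $L\to\infty$,
\begin{equation}\label{main1}
\cR_L^2=1+\frac c\Lambda+O\Big(\frac1{L\ln L}\Big).
\end{equation}
\item Let $\lambda_j$ be the $j$-th lowest eigenvalue of the truncated $M$. The spectrum of the truncated $\cM'$ consists of two copies of a list $\lambda_1'\le\lambda_2'\le\cdots$, and
\begin{equation}\label{main2}
1+3\lambda_j=\frac{\pi^4j^2}{12\Lambda^2}\big(1+O(\Lambda^{-2})\big),\qquad
1+3\lambda'_j=\frac{\pi^4j^2}{12(\Lambda+c)^2}\big(1+O(\Lambda^{-3/2})\big).
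\end{equation}
\end{enumerate}
All error terms refer to fixed $\theta$, $b$ and $j$.

The key observation is that the weights attached to $1-M$ and $1+3M$ are those of Wilson polynomials \cite{Wilson,KLS}. Evaluating Gram determinants with such polynomials is a familiar method in combinatorics, see for example \cite{Ros}. For the related truncated Grunsky determinants of domains with corners, the leading large level behavior was found in \cite{JV}.

In section 2 we fix the notation and compute the determinants without zero modes. Section 3 treats the ratio and section 4 the spectrum near $-1/3$. In section 5 we discuss what the results mean for the twist anomaly. Two calculations are left to the appendix.

\section{Truncated Neumann matrix in the constant B field background}

\subsection{The form of $\cM'$}

Define $A_n$ by $\big(\frac{1+iz}{1-iz}\big)^{1/3}=\sum_{n\ \rm even}A_nz^n+i\sum_{n\ \rm odd}A_nz^n$. The vectors $v_e$ and $v_o$ have components $A_n/\sqrt n$ for even and odd $n\ge1$ respectively. Add a zero mode component by setting $y=(\sqrt{b/2},v_e)$ and extending $v_o$ by zero. With the open string metric normalized to one, the matrix of \cite{BMS1,CL,FHM2} reads
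\begin{equation}\label{Mp}
\cM'=(1\oplus M)-\frac{4}{3\beta(1+\eta^2)}\Big[\,|y\ra\la y|-|v_o\ra\la v_o|-i\epsilon\,\eta\big(|y\ra\la v_o|+|v_o\ra\la y|\big)\Big].
\end{equation}
Here $\eta=\theta/(2\sqrt3\beta)$, and $\epsilon$ is the antisymmetric symbol on the spacetime indices. Diagonalizing $i\epsilon$ splits $\cM'$ into two real symmetric blocks $\cM_\pm$. The twist $(-1)^n$ exchanges these blocks, so they have the same spectrum.

From now on the matrices and vectors are truncated to the first $N_o$ odd modes, the first $N_e$ even modes, and the zero mode where present. Level $L$ means $N_o=\lceil L/2\rceil$ and $N_e=\lfloor L/2\rfloor$, but the exact formulas hold for any $N_o,N_e$. We write $M_L$ for the truncated $M$, and $A=1+3M_L$.

\subsection{The spectrum of $M$ and Wilson polynomials}

We use the diagonalization of $M$ from \cite{RSZ2,Oku1,Oku2}, in the variable $x=k/4$. It is a unitary map from $\ell^2$ onto $L^2(\mathbb R,w_0\,dx)$. The mode $m$ goes to a polynomial of degree and parity $m-1$, with leading coefficient $\sqrt m\,(-4)^{m-1}/m!$. With $D=1+2\cosh2\pi x$,
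\begin{equation}\label{diag}
w_0=\frac{8x}{\sinh2\pi x},\qquad M=-\frac1D,\qquad v_e=\frac{1+3M}{8x},\qquad v_o=\frac{\sqrt3\,\sinh2\pi x}{4xD}.
\end{equation}
Level truncation is therefore restriction to polynomials of degree less than $L$. The twist odd modes are the even polynomials. The quadratic forms of $1+3M$ and $1-M$ have the weights
\begin{equation}
w_+=(1+3M)w_0=\frac{16x\tanh\pi x}{D},\qquad w_-=(1-M)w_0=\frac{16x\coth\pi x}{D}.
\end{equation}
All integrals below are over $x\in\mathbb R$. We need the sum rule \cite{HM}, proved in appendix B of \cite{Oku2},
\begin{equation}\label{V00}
V_{00}=\frac1{16}\int\frac{w_+}{x^2}=\sum_{n\ge0}\frac1{(2n+1)(3n+1)(3n+2)} .
\end{equation}

We recall the facts about Wilson polynomials that we use \cite[\S9.1]{KLS}. For positive $a_1,\dots,a_4$ with sum $s$,
\[
W_n(x^2)=\prod_{i=2}^4(a_1+a_i)_n\;
{}_4F_3\Big(\begin{matrix}-n,\ n+s-1,\ a_1+ix,\ a_1-ix\\ a_1+a_2,\ a_1+a_3,\ a_1+a_4\end{matrix};1\Big)
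\]
is symmetric in the $a_i$ and has leading coefficient $(-1)^n(n+s-1)_n$. These polynomials are orthogonal for the weight $w=|\prod_i\Gamma(a_i+ix)/\Gamma(2ix)|^2$, with
\begin{equation}\label{norm}
\int W_n^2\,w=4\pi\,\frac{n!\,(n+s-1)_n}{\Gamma(2n+s)}\prod_{i<j}\Gamma(n+a_i+a_j).
\end{equation}
By dominated convergence one parameter may be zero. Their generating function is
\begin{equation}\label{gen}
\sum_n\frac{W_n(x^2)\,\xi^n}{(a_1+a_2)_n(a_3+a_4)_n\,n!}
={}_2F_1\Big(\begin{matrix}a_1+ix,\,a_2+ix\\a_1+a_2\end{matrix};\xi\Big)\,
{}_2F_1\Big(\begin{matrix}a_3-ix,\,a_4-ix\\a_3+a_4\end{matrix};\xi\Big).
\end{equation}

The reflection formula gives $|\Gamma(\frac13+ix)\Gamma(\frac23+ix)|^2=4\pi^2/D$. Taking $(a_1,a_2)=(\frac13,\frac23)$, we find that all the weights of our problem are Wilson weights:
\begin{equation}\label{table}
\begin{array}{c|cccc}
(a_3,a_4)&(\frac12,\frac12)&(0,1)&(1,1)&(0,\frac12)\\[2pt]\hline
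w/\pi^3&w_+&w_-&x^2w_-&16/D
\end{array}
\end{equation}

\subsection{The determinants of $1-M_L$ and $1+3M_L$}

Let $\varphi_n$, of degree $2n$, be the even orthonormal polynomials for $w_+$ with $\varphi_n(0)>0$. In this paragraph $W_n$ refers to the first column of (\ref{table}). Define
\begin{equation}\label{u}
g_n=\frac{(\frac56)_n(\frac76)_n}{n!^2},\qquad
u_n=\sum_{j=0}^n\frac{(\frac12)_j^2}{j!^2}\,\frac{(\frac13)_{n-j}(\frac23)_{n-j}}{(n-j)!^2}.
\end{equation}
Equations (\ref{norm}) and (\ref{gen}) give
\begin{equation}\label{phi}
\int W_n^2w_+=\frac49\,\frac{n!^6g_n^2}{2n+1},\qquad W_n(0)=n!^3u_n,\qquad
\varphi_n(0)=\frac{3\sqrt{2n+1}\,u_n}{2g_n}.
\end{equation}

To construct the odd polynomials, put $q_n=\varphi_n/\varphi_n(0)$, $\delta_n=\frac1{16}\int q_nw_+/x^2$ and $d_n=\delta_n-\delta_{n+1}$. Since $(q_m-1)/x^2$ is a polynomial of degree less than $2m$,
\begin{equation}\label{qq}
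\int q_mq_n\frac{w_+}{x^2}=16\,\delta_{\max(m,n)} .
\end{equation}
For the same reason, $(q_n-q_{n+1})/x^2$ has inner product $16d_n\,p(0)$ in $L^2(w_+)$ with any even polynomial $p$ of degree at most $2n$. Hence
\begin{equation}\label{CD}
\frac{q_n-q_{n+1}}{x^2}=16\,d_n\sum_{j\le n}\varphi_j(0)\varphi_j .
\end{equation}
The leading coefficient of $q_n$ is $(-1)^n(2n)!/(n!^4u_n)$. Comparing leading coefficients in (\ref{CD}) gives
\begin{equation}\label{d}
d_n=\frac{g_n^2}{18(n+1)^3u_nu_{n+1}} .
\end{equation}
By (\ref{qq}), the odd orthonormal polynomials for $w_+$ are
\begin{equation}\label{psi}
\psi_n=\frac{q_n-q_{n+1}}{4\sqrt{d_n}\,x}.
\end{equation}

The determinant of a truncated form is a product with one factor for each mode. This factor is the squared norm of the monic orthogonal polynomial for $w_\pm$, divided by that for $w_0$. In degree $n$ the latter is $n!(n+1)!/16^n$. Set
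\[
\kappa_n=\frac{\Gamma(n+\frac13)\Gamma(n+\frac23)}{\Gamma(n+\frac12)^2},\qquad
\rho_n=\left[\frac{\Gamma(n+\frac56)\Gamma(n+\frac76)}{\Gamma(n+\frac12)\Gamma(n+\frac32)}\right]^2 .
\]
We apply (\ref{norm}) to the first three columns of (\ref{table}) and use the duplication formula. For $1-M$, the modes $2n+1$ and $2n+2$ contribute $\kappa_n\kappa_{n+1}$ and $\kappa_{n+1}^2$. For $1+3M$, the mode $2n+1$ contributes $\rho_n$. By (\ref{d}) and (\ref{psi}), the mode $2n+2$ contributes $\rho_n(\frac{2n+2}{2n+1})^2u_{n+1}/u_n$. Therefore
\begin{align}
\det(1-M_L)&=\prod_{n<N_o}\kappa_n\kappa_{n+1}\prod_{n<N_e}\kappa_{n+1}^2,\label{detm}\\
\det(1+3M_L)&=u_{N_e}\prod_{n<N_o}\rho_n\prod_{n<N_e}\rho_n\Big(\frac{2n+2}{2n+1}\Big)^2 .\label{detp}
\end{align}
At $L=2$ these are $\frac{32}{27}\cdot\frac{256}{243}$ and $\frac49\cdot\frac{68}{81}$. This agrees with the known entries $M_{11}=-\frac5{27}$ and $M_{22}=-\frac{13}{243}$.

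\section{The ratio $\cR$ at level $L$}

\subsection{The characteristic polynomial}

By (\ref{Mp}), $1+3\cM_\pm$ is a rank two perturbation of $4\oplus A$. In the basis $(y,v_o)$ the perturbation has coefficient matrix $-4(\beta K)^{-1}$, where $K=\big(\begin{smallmatrix}1&\mp\eta\\ \mp\eta&-1\end{smallmatrix}\big)$ satisfies $K^2=1+\eta^2$. Since $A$ commutes with the twist, its resolvent does not mix $v_e$ and $v_o$. The identity $\det(1+PQ)=\det(1+QP)$ then gives
\begin{equation}\label{char}
\frac{\det(1+3\cM_\pm-\mu)}{\det(A-\mu)}=(4-\mu)\,\frac{\theta^2+12F_e(\mu)F_o(\mu)}{\theta^2+12\beta^2},
\end{equation}
where
\begin{equation}\label{F}
F_e=\beta-\frac{2b}{4-\mu}-4\la v_e|\frac1{A-\mu}|v_e\ra,\qquad
F_o=\beta+4\la v_o|\frac1{A-\mu}|v_o\ra .
\end{equation}
This reduction is the finite level form of the one used in \cite{Oku2,BMS2,CL}. The ratio needs only $\mu=0$ and $\mu=4$.

\subsection{The matrix elements}

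Let $S$ be the matrix whose columns are $\varphi_n$ ($n<N_o$) and $\psi_n$ ($n<N_e$) in the mode basis. Then $S^TAS=1$, so $\la v|A^{-1}|v\ra=\|\tilde v\|^2$ with $\tilde v=S^Tv$. The components of $\tilde v$ are the integrals of $v\,w_0$ against these polynomials. The same holds for $1-M_L$ with the polynomials of $w_-$.

Since $v_ew_0=w_+/8x$, equation (\ref{psi}) gives
\begin{equation}\label{ve}
(\tilde v_e)_n=\tfrac12\sqrt{d_n}.
\end{equation}
These are the expansion coefficients of $1/8x$ in $L^2(w_+)$. Polynomials are dense in this space because $w_+$ decays exponentially. Parseval's identity and (\ref{V00}) give $\sum_nd_n=V_{00}=\delta_0$. Thus
\begin{equation}\label{Fe0}
F_e(0)=\delta_{N_e},\qquad \delta_N=V_{00}-\sum_{n<N}d_n=\sum_{n\ge N}d_n>0 .
\end{equation}

Next, $v_ow_0=2\sqrt3/D$ is proportional to the last weight in (\ref{table}), and its integral is $A_1=2/3$. So we need the average of $W_n(x^2;a_1,a_2,a_3,a_4)$ in the normalized Wilson weight with $a_4$ replaced by $a_4'$. Let $s'=s-a_4+a_4'$. Multiplying that weight by $(a_1+ix)_j(a_1-ix)_j$ shifts $a_1$ by $j$. By (\ref{norm}) with $n=0$, this product has average $(a_1+a_2)_j(a_1+a_3)_j(a_1+a_4')_j/(s')_j$. The ${}_4F_3$ then reduces to a balanced terminating ${}_3F_2$, and the Pfaff--Saalsch\"utz formula gives
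\[
\overline{W_n}=\frac{(a_1+a_2)_n(a_1+a_3)_n(a_2+a_3)_n(a_4-a_4')_n}{(s')_n}.
\]

For $w_+$ we take $(a_3,a_4,a_4')=(\frac12,\frac12,0)$ and get $\overline{W_n}=n!^3g_n/(2n+1)$. With (\ref{phi}),
\begin{equation}\label{vo}
(\tilde v_o)_n=\frac1{\sqrt{2n+1}},\qquad F_o(0)=\beta+4h_{N_o},\qquad h_N=\sum_{n<N}\frac1{2n+1}.
\end{equation}

For $w_-$ we take $(a_3,a_4,a_4')=(0,1,\frac12)$. Then
\[
\overline{W_n}=\frac{n!(\frac13)_n(\frac23)_n}{2n+1},\qquad
\int W_n^2w_-=\frac{32}{27}\,\frac{n!^2(\frac13)_n(\frac23)_n(\frac43)_n(\frac53)_n}{2n+1}.
\]
The $n$-th term of $\la v_o|(1-M_L)^{-1}|v_o\ra$ is thus $\frac34$ times the $n$-th term of the series (\ref{V00}). Since $A-4=-3(1-M_L)$,
\begin{equation}\label{tau}
F_o(4)=\frac b2+\tau_{N_o},\qquad \tau_N=\sum_{n\ge N}\frac1{(2n+1)(3n+1)(3n+2)}.
\end{equation}

\subsection{The exact ratio and its limit}

We first check that the fractional powers in (\ref{R}) are defined. By (\ref{diag}), $0<A<1$. For $\mu\le0$, (\ref{F}) gives $F_e\ge\delta_{N_e}>0$ and $F_o>0$. For $\mu>4$ it gives $F_e>0$ and $F_o\ge F_o(4)>0$. So (\ref{char}) has no zero in these ranges. At $\mu=4$ and $\mu=0$ it gives
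\[
\frac{\det(1-\cM_\pm)}{\det(1-M_L)}=\frac{4b(b+2\tau_{N_o})}{\theta^2+12\beta^2},\qquad
\frac{\det(1+3\cM_\pm)}{\det(1+3M_L)}=4\,\frac{\theta^2+12\delta_{N_e}(\beta+4h_{N_o})}{\theta^2+12\beta^2}.
\]
Both are positive, so the truncated spectrum lies strictly inside $(-\frac13,1)$. Substituting into (\ref{R}), we obtain
\begin{equation}\label{exact}
\boxed{\;\cR_L^2=\Big(1+\frac{2\tau_{N_o}}b\Big)^3\;\frac{\theta^2+12\,\delta_{N_e}\,(\beta+4h_{N_o})}{\theta^2+4\pi^2}\;}
\end{equation}
The numbers $\delta_N$, $h_N$ and $\tau_N$ are the explicit sums (\ref{Fe0}), (\ref{vo}) and (\ref{tau}). They do not depend on $\theta$ or $b$.

For large $N$ put $\ell_N=\ln N+\gamma+\frac12\ln432$. In appendix A we show that
\begin{equation}\label{asym}
u_N=\frac{\sqrt3\,\ell_N}{\pi^2N}\big(1+O(N^{-1})\big),\qquad
\sigma_N\equiv\frac{\pi^2}{6\delta_N}=\ell_N+O(N^{-1}).
\end{equation}
We also have $\tau_N=O(N^{-2})$ and $h_N=\frac12(\ln4N+\gamma)+O(N^{-1})$. The latter gives
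\begin{equation}\label{hasym}
V_{00}+4h_N=2\ell_N-4\ln2+O(N^{-1}).
\end{equation}
At level $L$, both $\ell_{N_o}$ and $\ell_{N_e}$ equal $\Lambda+O(L^{-1})$. Therefore
\[
12\,\delta_{N_e}(\beta+4h_{N_o})=4\pi^2+\frac{\pi^2(b-8\ln2)}\Lambda+O\Big(\frac1{L\ln L}\Big).
\]
This proves (\ref{main1}). In particular $\cR_L\to1$ for all $\theta$ and $b$.

The determinants themselves behave as follows. Stirling's formula gives $\kappa_n=1+\frac1{36n}+O(n^{-2})$ and $\rho_n=1-\frac4{9n}+O(n^{-2})$, and Wallis' product gives $\prod_{n<N}(\frac{2n+2}{2n+1})^2=\pi N+O(1)$. So, with positive constants $C_\pm$ and relative errors $O(L^{-1})$,
\begin{equation}\label{detasym}
\det(1-M_L)\simeq C_-L^{1/9},\qquad \det(1+3M_L)\simeq C_+L^{-8/9}\,\Lambda .
\end{equation}

\section{Finding the spectrum near $-1/3$}

\subsection{The spectrum of $M_L$}

Let $J=S^TS$. It has the same spectrum as $A^{-1}=SS^T$, and
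\begin{equation}\label{res}
(A-\mu)^{-1}=S(1-\mu J)^{-1}S^T .
\end{equation}
The entries of $J$ are the inner products of the $\varphi_n$ and $\psi_n$ with weight $w_0$. Now
\begin{equation}\label{r}
\frac{w_0}{w_+}=\frac14+\frac34\coth^2\pi x=\frac3{4\pi^2x^2}+r(x),
\end{equation}
where $r$ is bounded. Thus $J=\frac3{4\pi^2}X+Z$, where $X$ is the Gram matrix for the weight $w_+/x^2$ and $\|Z\|\le\sup|r|$.

The matrix $X$ can be written down exactly. We use the classical device of viewing it as the Green function of a string loaded with point masses \cite{KK}. Put
\begin{equation}\label{alpha}
\alpha_n=\frac{2\sqrt3}\pi\,\delta_n\varphi_n(0)=\frac{1+O(n^{-1})}{\sqrt{2n+1}},
\end{equation}
where the estimate follows from (\ref{phi}), (\ref{asym}) and $g_n=\frac3\pi+O(n^{-1})$. Let $N$ stand for $N_o$ or $N_e$ according to the twist sector. Define
\[
U:L^2(0,\sigma_N)\to\mathbb R^N,\qquad (Uf)_n=\alpha_n\int_0^{\sigma_n}f(\sigma)\,d\sigma ,
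\]
and let $\Pi$ project onto functions of mean zero.

In the twist odd sector, (\ref{qq}) gives
\[
X^o_{mn}=8\alpha_m\alpha_n\min(\sigma_m,\sigma_n),\qquad\text{that is,}\qquad X^o=8UU^T .
\]
In the twist even sector, (\ref{CD}) gives $X^e=T^TT$, where $T_{jn}=4\sqrt{d_n}\,\varphi_j(0)$ for $j\le n<N$ and $T_{jn}=0$ for $j>n$. Summing the $d_n$, we find
\begin{equation}\label{TT}
TT^T=8\,U\Pi U^T,\qquad (T\tilde v_e)_j=\frac\pi{\sqrt3}\,\alpha_j\Big(1-\frac{\sigma_j}{\sigma_N}\Big).
\end{equation}

The operator $U^TU$ has kernel $m(\max(\sigma,\sigma'))$, where $m(\sigma)$ is the sum of $\alpha_n^2$ over $n<N$ with $\sigma_n>\sigma$. By (\ref{asym}) and (\ref{alpha}), uniformly for $0\le\sigma\le\sigma_N$,
\[
m(\sigma)=\tfrac12(\sigma_N-\sigma)+O(e^{-\sigma}).
\]
The same estimate holds for the function $U^T\tilde v_o$. Moreover,
\[
\sum_{\sigma_n>\sigma}\alpha_n^2(\sigma_N-\sigma_n)=\int_\sigma^{\sigma_N}\big(m(\sigma)-m(\sigma')\big)d\sigma'
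=\tfrac14(\sigma_N-\sigma)^2+O(\sigma_Ne^{-\sigma}).
\]
The functions $e^{-\sigma}$ and $e^{-\max(\sigma,\sigma')}$ are square integrable, and $\sigma_N=\Lambda+O(L^{-1})$. Rescale unitarily to $\zeta=\sigma/\sigma_N\in(0,1)$, and let $\cG$ have kernel $1-\max(\zeta,\zeta')$. Then, with errors measured in norm,
\begin{equation}\label{cont}
\begin{gathered}
U^TU=\tfrac12\Lambda^2\cG+O(1),\qquad U^T\tilde v_o=\tfrac12\Lambda^{3/2}(1-\zeta)+O(1),\\
U^TT\tilde v_e=\frac{\pi\Lambda^{3/2}}{4\sqrt3}(1-\zeta)^2+O(1).
\end{gathered}
\end{equation}

Let $\omega_j=j\pi/2$ for $j\ge1$. The eigenfunctions of $\cG$ are $\cos\omega_j\zeta$ with $j$ odd. Those of $\Pi\cG\Pi$ on functions of mean zero are $\cos\omega_j\zeta$ with $j$ even. In both cases the eigenvalue is $\omega_j^{-2}$. By Weyl's inequality, the $j$-th largest eigenvalue of $J$ is $3\Lambda^2/(\pi\omega_j)^2+O(1)$. This is the first formula in (\ref{main2}). The eigenvector is twist odd for odd $j$ and twist even for even $j$.

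\subsection{The resolvents}

We set
\[
\mu=\frac{\pi^2z^2}{3\Lambda^2},\qquad t=\frac{3\mu}{4\pi^2}=\frac{z^2}{4\Lambda^2},
\]
and let $z$ range over a compact subset of $\mathbb C$ that avoids the points $\pm\omega_j$. For large $L$, all the resolvents below are then uniformly bounded. Replacing $\mu J$ by $tX$ changes them by $O(\Lambda^{-2})$.

In the twist odd sector $\|\tilde v_o\|^2=h_{N_o}=O(\Lambda)$. From (\ref{res}) and (\ref{cont}),
\begin{align*}
\la v_o|\frac1{A-\mu}|v_o\ra
&=h_{N_o}+8t\,\la U^T\tilde v_o|\frac1{1-8tU^TU}|U^T\tilde v_o\ra+O(\Lambda^{-1})\\
&=h_{N_o}+\frac\Lambda2\sum_{j\ \rm odd}\frac{2z^2}{\omega_j^2(\omega_j^2-z^2)}+O(\Lambda^{-1/2}).
\end{align*}
Here we used $1-\zeta=\sum_{j\ \rm odd}2\omega_j^{-2}\cos\omega_j\zeta$. The sum equals $\tan z/z-1$, so by (\ref{hasym})
\begin{equation}\label{Fo}
F_o=2\Lambda\Big[\frac{\tan z}z+\frac{b-8\ln2}{4\Lambda}+O(\Lambda^{-3/2})\Big].
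\end{equation}

In the twist even sector we expand to second order:
\[
4\la v_e|\frac1{A-\mu}|v_e\ra=V_{00}-\delta_{N_e}+4\mu\la\tilde v_e|J|\tilde v_e\ra
+4\mu^2\la J\tilde v_e|\frac1{1-\mu J}|J\tilde v_e\ra .
\]
In appendix B we show that
\begin{equation}\label{first}
4\la\tilde v_e|J|\tilde v_e\ra=\frac\Lambda6-\ln2+O(\Lambda^{-1/2}).
\end{equation}
Since $\|T\|=O(\Lambda)$ and $\|T\tilde v_e\|=O(\Lambda^{1/2})$, we have $\|X^e\tilde v_e\|=O(\Lambda^{3/2})$. Also $\|Z\tilde v_e\|=O(1)$. So in the last term we may replace $\mu J$ by $tX^e$, with error $O(\Lambda^{-5/2})$. By (\ref{TT}) and (\ref{cont}), with $f=\Pi U^TT\tilde v_e$, that term becomes
\[
32t^2\la f|\frac1{1-8t\,\Pi U^TU\Pi}|f\ra
=\frac{\pi^2}{6\Lambda}\sum_{j\ \rm even}\frac{2z^4}{\omega_j^2(\omega_j^2-z^2)}+O(\Lambda^{-5/2}).
\]
Here we used $\Pi(1-\zeta)^2=\sum_{j\ \rm even}4\omega_j^{-2}\cos\omega_j\zeta$. The sum equals $1-z\cot z-z^2/3$. Finally, $\beta-2b/(4-\mu)=V_{00}-b\mu/8+O(\Lambda^{-4})$. Collecting the terms,
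\begin{equation}\label{Fe}
F_e=\frac{\pi^2}{6\Lambda}\Big[z\cot z-z^2\,\frac{b-8\ln2}{4\Lambda}+O(\Lambda^{-3/2})\Big].
\end{equation}

\subsection{The spectrum of $\cM'$}

Let $\Delta(z)$ be the ratio (\ref{char}) divided by the constant $4(\theta^2+4\pi^2)/(\theta^2+12\beta^2)$. In the product of (\ref{Fo}) and (\ref{Fe}) the leading trigonometric factors cancel, and we are left with
\begin{equation}\label{Delta}
\Delta(z)=1+\frac c\Lambda\,2z\cot2z+O(\Lambda^{-3/2}).
\end{equation}
For large $L$, $\Delta$ has winding number zero on any fixed circle that avoids the $\pm\omega_j$. So $1+3\cM_\pm$ and $A$ have equally many eigenvalues inside such a circle. We apply this to the circles $|z|=\omega_j+\pi/4$ and $|z-\omega_j|=\pi/8$, recalling that both matrices are positive. It follows that the $j$-th small circle contains exactly one eigenvalue of each matrix, and that this is the $j$-th lowest one.

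Call these points $z_j'$ and $z_j$. Integrating around the small circle,
\[
z'_j-z_j=\frac1{2\pi i}\oint z\,d\ln\Delta=-\frac1{2\pi i}\oint\ln\Delta\,dz=-\frac c\Lambda\,\omega_j+O(\Lambda^{-3/2}).
\]
Since $z_j=\omega_j+O(\Lambda^{-2})$, this proves the second formula in (\ref{main2}).

\section{Discussions and Conclusions}

We have computed the truncated ratio of tensions exactly and proved that it tends to one. At $\theta=0$ the result is
\[
R_L=\Big(1+\frac{b-8\ln2}{4\Lambda}\Big)^{1/4}+O\Big(\frac1{L\ln L}\Big).
\]
This explains the expansion in $1/\ln L$ used in \cite{RSZ1} and fixes all its coefficients. A B field suppresses the correction $c$ by the factor $4\pi^2/(\theta^2+4\pi^2)$. At $b=8\ln2$ every logarithmic correction vanishes, for all $\theta$. The same value of $b$ appeared in \cite{FHM1} as a critical value for the eigenvectors of the infinite matrix.

In \cite{CL} the finiteness of $\cR$ was tied to the degeneracy at $-1/3$. That degeneracy jumps at $\theta=0$ \cite{FHM1,FHM2}, which seemed to suggest $R=0$. Equation (\ref{main2}) removes this puzzle. For every $\theta$, including zero, the low spectrum of $\cM'$ is at leading order two copies of that of $M_L$, with no extra eigenvalue. The leading spacing is the one assumed in \cite{HMT}. At the next order, each low eigenvalue measures the ratio of tensions:
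\[
\frac{1+3\lambda_j}{1+3\lambda_j'}=\cR_L^4\,\big(1+O(\Lambda^{-3/2})\big).
\]

Formula (\ref{exact}) also gives the twist anomaly a precise form. Cut off the two twist sectors separately, with $N_o,N_e\to\infty$ and $\ln N_o/\ln N_e\to\varrho$. Then (\ref{asym}) and (\ref{hasym}) give
\[
\cR^2\to\frac{\theta^2+4\pi^2\varrho}{\theta^2+4\pi^2}.
\]
Within this family of regulators, the limit is independent of the B field exactly when $\varrho=1$, and then it equals one. Background independence therefore selects the correct tension.

Finally, by (\ref{detasym}) the sliver norm per direction, $\det(1-M_L)^{3/4}\det(1+3M_L)^{1/4}$, behaves as $L^{-5/36}\Lambda^{1/4}$. The power of $L$ is the one predicted by the density $\ln L/2\pi$ of \cite{RSZ2}. The logarithm is missed by that density, even with the finite part of \cite{BK,FKM}, which only changes the constant. We have not determined the truncated eigenvalues away from $-1/3$. They lead to weights that are not of Wilson type and will need a different method.

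\appendix
\section{The large $N$ behavior of $u_N$ and $\delta_N$}

By (\ref{u}),
\[
\sum_nu_n\xi^n={}_2F_1(\tfrac12,\tfrac12;1;\xi)\;{}_2F_1(\tfrac13,\tfrac23;1;\xi),
\]
which is analytic off $[1,\infty)$. Put $\mathcal L=-\ln(1-\xi)$. Near $\xi=1$ the two factors begin with $\frac1\pi(\mathcal L+\ln16)$ and $\frac{\sqrt3}{2\pi}(\mathcal L+\ln27)$. The standard logarithmic expansion of ${}_2F_1$ shows that their product is
\[
\frac{\sqrt3}{2\pi^2}(\mathcal L+\ln16)(\mathcal L+\ln27)+(1-\xi)P(\mathcal L)+O\big((1-\xi)^2\mathcal L^2\big),
\]
with $P$ a quadratic polynomial.

The coefficients of $\xi^n$ in $\mathcal L$ and $\mathcal L^2$ are $1/n$ and $\frac2n\sum_{j<n}1/j$. So the second term contributes $O(n^{-2}\ln n)$. By the transfer theorem of \cite{FO}, a function analytic off $[1,\infty)$ that is $O((1-\xi)^2\mathcal L^2)$ at $\xi=1$ has coefficients $O(n^{-3}\ln^2n)$. Hence
\[
u_n=\frac{\sqrt3\,\ell_n}{\pi^2n}+O(n^{-2}\ln n).
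\]
Equation (\ref{d}) then gives $d_n=\frac{\pi^2}{6n\ell_n^2}(1+O(n^{-1}))$. Comparing the sum (\ref{Fe0}) with an integral, we get $\delta_N=\frac{\pi^2}{6\ell_N}+O(N^{-1}\ell_N^{-2})$. This proves (\ref{asym}).

\section{The calculation of $\la\tilde v_e|J|\tilde v_e\ra$}

Here $N=N_e$. By (\ref{alpha}), the series $C=\sum_j\big(\alpha_j^2-\frac1{2j+1}\big)$ has terms $O(j^{-2})$. By (\ref{asym}),
\[
\sum_{j<N}\frac{\sigma_j^p}{2j+1}=\frac{\sigma_N^{p+1}}{2(p+1)}+O(1),\qquad p=1,2 .
\]
With (\ref{TT}), the $X$ part of $J$ therefore contributes
\begin{equation}\label{B1}
\frac3{\pi^2}\|T\tilde v_e\|^2=\sum_{j<N}\alpha_j^2\Big(1-\frac{\sigma_j}{\sigma_N}\Big)^2=h_N-\frac\Lambda3+C+O(\Lambda^{-1}).
\end{equation}

For the $Z$ part, the polynomial $\sum_{n<N}(\tilde v_e)_n\psi_n$ lies at distance $\frac12\sqrt{\delta_N}$ from $1/8x$ in $L^2(w_+)$. Since $r$ is bounded, (\ref{r}) and (\ref{V00}) give
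\begin{equation}\label{B2}
4\la\tilde v_e|Z|\tilde v_e\ra=\int\frac{r\,w_+}{16x^2}+O(\Lambda^{-1/2})
=\frac{V_{00}}4-\int(\chi^2-\hat\chi^2)\,w_++O(\Lambda^{-1/2}),
\end{equation}
where $\chi=\sqrt3/(8\pi x^2)$ and $\hat\chi=\sqrt3\coth(\pi x)/(8x)$.

It remains to show that the last integral equals $C$. By definition $\alpha_j=\int\varphi_j\chi\,w_+$. Since $\hat\chi w_+=v_ow_0$, we also have $(2j+1)^{-1/2}=\int\varphi_j\hat\chi\,w_+$. The difference $f=\chi-\hat\chi$ is bounded and even, and by (\ref{alpha}) its expansion coefficients are $f_j=O(j^{-3/2})$.

The squared norm of $\varphi_j$ in $L^2(w_+/x^2)$ is $8\alpha_j^2\sigma_j=O(j^{-1}\ln j)$. So $\sum_jf_j\varphi_j$ converges to $f$ in that space as well as in $L^2(w_+)$. The measure $w_+dx/x^2$ is finite, so we may integrate term by term and obtain $\sum_jf_j\alpha_j=\int f\chi\,w_+$. Together with Parseval's identity this gives
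\[
C=\sum_jf_j(2\alpha_j-f_j)=\int f(2\chi-f)\,w_+=\int(\chi^2-\hat\chi^2)\,w_+ .
\]
Thus $C$ cancels in the sum of (\ref{B1}) and (\ref{B2}). What remains is $\frac14(V_{00}+4h_N)-\frac\Lambda3+O(\Lambda^{-1/2})$, and by (\ref{hasym}) this is (\ref{first}).

\end{document}
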